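\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\lg}{\log_2}

\title{Short proofs for colourings with intersecting colour classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which families of sets have the most $r$-colourings in which every colour class is intersecting? Clemens, Das and Tran proved two general theorems on this question, one for $r = 3$ and one for $r \ge 4$. These apply equally to sets, vector spaces and permutations, and give conditions under which the best families are unions of largest intersecting families.

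We give simpler, self-contained proofs of both theorems, under weaker hypotheses. For three colours, we observe that the members that have a choice of colour themselves form an intersecting family. For more colours, one estimate replaces the elimination procedure and the case analysis of the original proof.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many extremal problems have a counterpart in which one maximises the number of colourings of a structure rather than its size. The first such problem is due to Erd\H{o}s and Rothschild~\cite{E74}, who asked for the $n$-vertex graph with the most two-edge-colourings free of monochromatic triangles. Yuster~\cite{Y96} proved that for large $n$ the answer is the largest triangle-free graph. Alon, Balogh, Keevash and Sudakov~\cite{ABKS04} showed that the Tur\'an graphs play the same role for all cliques when there are two or three colours, but not when there are four or more.

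This note concerns the corresponding problem for intersecting families. We first recall what is known about it, and then describe the new proofs.

\subsection{Colouring intersecting families}

A family of $k$-subsets of an $n$-set is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. For $k$-dimensional subspaces of $\mathbb{F}_q^n$ one asks instead that any two members meet in dimension at least $t$, and for permutations that any two agree in at least $t$ places. In each setting, an \emph{$(r,t)$-colouring} of a family assigns one of $r$ colours to each member in such a way that all colour classes are $t$-intersecting.

By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR61}, for large $n$ the largest $t$-intersecting set families are the \emph{$t$-stars}, which consist of all $k$-sets containing a given $t$-set. Hoppen, Kohayakawa and Lefmann~\cite{HKL12} proved that, for $r$, $k$ and $t$ fixed and $n$ large, the set families with the most $(r,t)$-colourings are unions of $\ceil{r/3}$ $t$-stars. Hoppen, Lefmann and Odermann~\cite{HLO16} treated vector spaces with up to four colours.

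Clemens, Das and Tran~\cite{CDT} then found an argument that covers all of these settings at once. Call a $t$-intersecting family \emph{extremal} if it has the largest possible size, and \emph{maximal} if no member can be added to it. Their theorems involve only the following parameters:
\begin{itemize}
	\item $N_0$, the size of an extremal family;
	\item $N_1$, the largest size of a maximal family that is not extremal (or $0$ if there is none);
	\item $N_2$, an upper bound on the number of members shared by two distinct extremal families;
	\item $M$, an upper bound on the number of maximal families.
\end{itemize}
We write $N = \max(N_1, N_2)$. In applications, the value of $M$ comes from the work of Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS15}.

For three colours, \cite[Theorem~1.2]{CDT} says that the extremal families are exactly the families with the most colourings, provided $N_0 - N > 6 \lg M / \lg(9/8)$. For $r \ge 4$, \cite[Theorem~3.3]{CDT} gives a condition under which every family with more than three quarters of the maximum number of colourings is a union of about $r/3$ extremal families, and it describes most colourings of such a family. We know of no other proofs of these two theorems.

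\subsection{Our results}

We reprove both theorems in stronger forms. The first reads as follows.

\begin{theorem} \label{thm:three}
A family that is not $t$-intersecting has at most $M^3 \, 2^{N_0 - N} \, 3^{N}$ $(3,t)$-colourings. Consequently, if
\begin{equation} \label{ineq:three}
	N_0 - N > \frac{3 \lg M}{\lg (3/2)},
\end{equation}
then every family has at most $3^{N_0}$ $(3,t)$-colourings, and equality holds exactly for the extremal $t$-intersecting families.
\end{theorem}

This contains \cite[Theorem~1.2]{CDT}, as the coefficient of $\lg M$ has dropped from $6/\lg(9/8) \approx 35.3$ to $3/\lg(3/2) \approx 5.13$. The original proof double-counts the members with two and with three available colours and then optimises over these two numbers. We need neither step, because all of these members together form a $t$-intersecting family.

The result for $r \ge 4$ requires a definition, so we state it in Section~\ref{sec:multi} as Theorem~\ref{thm:multi}; the formulation of Clemens, Das and Tran follows as Corollary~\ref{cor:cdt}. The heart of their proof is a bound on the number of colourings whose classes lie in a prescribed sequence of maximal families. They obtain it by eliminating, one at a time, the families that occur only once in the sequence, and then treating three kinds of unfavourable sequence separately. We set aside a fixed number of members of each family, including all overlaps, and estimate their contribution in one step. This handles every unfavourable sequence at once. The auxiliary optimisation and the final step of the proof also become shorter.

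Several ingredients are not new. From~\cite{CDT} we keep the classification of colourings by maximal families, the lower bound construction, and the idea of finishing by adding a missing member. The optimisation problem is classical. It was applied to these colourings in~\cite{HKL12}, and the gap of $8/9$ in Lemma~\ref{lem:opt} is from \cite[Lemma~3.1]{CDT}. The inequality $m \le 3^{m/3}$ is a standard tool in the area, used for instance by H\`an and Jim\'enez~\cite{HJ18}. The observation behind Theorem~\ref{thm:three} is an instance of the well-known fact that the majority of three solutions to a system of two-variable Boolean constraints is again a solution (see~\cite{S78}). Everything we need is proved below.

\subsection{Notation and organisation}

All families are drawn from one fixed finite collection of objects. The proofs use only that being $t$-intersecting is a condition on pairs, so they apply to the independent sets of any finite graph. With $r$ and $t$ understood, a \emph{colouring} means an $(r,t)$-colouring, and $c(\cF)$ is the number of colourings of $\cF$. Given two distinct maximal families, either both are extremal or one has size at most $N_1$, and so
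\begin{equation} \label{ineq:overlap}
	\card{\cM \cap \cM'} \le N \quad \text{for all distinct maximal families $\cM$ and $\cM'$.}
\end{equation}

For each $t$-intersecting family, fix any maximal family containing it. The \emph{frame} of a colouring of $\cF$ is the sequence $(\cM_1, \hdots, \cM_r)$ of maximal families thus assigned to its colour classes. There are at most $M^r$ frames, and the entries of a frame cover $\cF$. Given a frame, let $a(F)$ be the number of indices $j$ with $F \in \cM_j$. Since $F$ can have colour $j$ only if $F \in \cM_j$,
\begin{equation} \label{ineq:frame}
	\text{at most } \prod_{F \in \cF} a(F) \text{ colourings of $\cF$ have this frame.}
\end{equation}

Section~\ref{sec:three} deals with three colours and Section~\ref{sec:multi} with four or more; neither depends on the other. Section~\ref{sec:conc} contains some remarks on sharpness and applications.

\section{Families with three colours} \label{sec:three}

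The proof rests on the fact that any two subsets of $\{1,2,3\}$ of size at least two have a common element.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose $\cF$ is not $t$-intersecting, and let $(\cM_1, \cM_2, \cM_3)$ be the frame of one of its colourings. Any two members of $\cG = \{ F \in \cF : a(F) \ge 2 \}$ lie in a common $\cM_j$, so $\cG$ is $t$-intersecting and $\card{\cG} \le N_0$. The $\cM_j$ cover $\cF$ and hence are not all equal, so by~\eqref{ineq:overlap} at most $N$ members have $a(F) = 3$. Thus $\prod_{F \in \cF} a(F) \le 2^{N_0} (3/2)^N$, and summing~\eqref{ineq:frame} over the frames gives
\[ c(\cF) \le M^3 \, 2^{N_0 - N} \, 3^N = M^3 (2/3)^{N_0 - N} \, 3^{N_0}. \]
Under~\eqref{ineq:three}, this is less than $3^{N_0}$. A $t$-intersecting family $\cF$, on the other hand, has $3^{\card{\cF}} \le 3^{N_0}$ colourings, with equality exactly when it is extremal.
\end{proof}

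\section{Families with more colours} \label{sec:multi}

From now on $r \ge 4$. We first determine the best ways to share the colours among disjoint $t$-intersecting families, and then show that most colourings of a near-optimal family share them in one of these ways.

\subsection{Maximising a product}

Let $\OPT(r)$ be the maximum of $m_1 \cdots m_s$ over all vectors $(m_1, \hdots, m_s)$ of positive integers with sum $r$, where $s$ may vary. Call such a vector \emph{optimal} if it attains the maximum.

\begin{lemma} \label{lem:opt}
The following hold for $r \ge 4$.
\begin{itemize}
	\item[(i)] We have $m \le 3^{m/3}$ for every positive integer $m$, and $3^{r/3} \le \frac98 \OPT(r)$.
	\item[(ii)] A vector with sum $r$ that is not optimal has product at most $\frac89 \OPT(r)$.
	\item[(iii)] Some optimal vector has $\ceil{r/3}$ entries. Every optimal vector has $\ceil{r/3}$ entries, or possibly $\floor{r/3}$ if $r \equiv 1 \pmod 3$, and all of its entries are at least $2$.
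\end{itemize}
\end{lemma}

\begin{proof}
Define $d(m)$ by $m^3 = 3^m (8/9)^{d(m)}$, so that $d(2) = 1$, $d(3) = 0$ and $d(4) = 2$. For all other $m$ we have $m^3/3^m \le 125/243 < (8/9)^5$, and hence $d(m) > 5$. In particular $d(m) \ge 0$ always, which is the first part of~(i). A vector with sum $r$ has product $3^{r/3} (8/9)^{D/3}$, where $D = \sum_i d(m_i)$.

Put $e = 3\ceil{r/3} - r \in \{0,1,2\}$. If all entries lie in $\{2,3,4\}$, then each $m_i + d(m_i)$ is a multiple of $3$, so $D \equiv e \pmod 3$. Otherwise $D > 5$. In either case, $D = e$ or $D \ge e + 3$. We have $D = e$ exactly when the entries other than $3$ are $e$ twos or, if $e = 2$, a single four. The first option is always available and has $\ceil{r/3}$ entries, while the second has $\floor{r/3}$. These are therefore the optimal vectors, and $\OPT(r) = 3^{r/3} (8/9)^{e/3}$. All of the assertions follow.
\end{proof}

\subsection{The structure of near-optimal families}

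Let $c^*$ be the largest number of colourings of any family, and assume that there are at least $s = \ceil{r/3}$ extremal families. Choose $s$ of them, and divide the colours among them according to an optimal vector $(m_1, \hdots, m_s)$. Each has at least $N_0 - (s-1)N_2 \ge N_0 - rN_2/3$ members lying in none of the others, and in the $i$th family we may colour these freely with its $m_i$ colours. Hence
\begin{equation} \label{ineq:lower}
	c^* \ge \OPT(r)^{N_0 - rN_2/3}.
\end{equation}

Given a frame, we write $\cM'_1, \hdots, \cM'_s$ for the distinct families in it, however many there are, and $m_1, \hdots, m_s$ for their multiplicities. Thus $\sum_i m_i = r$.

\begin{defn}[{\cite[Definition~3.2]{CDT}}]
Consider a colouring of $\cF$ and its frame. Say that $\cM'_i$ is \emph{large} if $\card{\cF \cap \cM'_i} > rN$. The colouring is \emph{typical} if $(m_1, \hdots, m_s)$ is optimal and every $\cM'_i$ is large, and \emph{atypical} otherwise.
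\end{defn}

A large family has more than $N_1$ members and is therefore extremal, so we need not require this separately.

\begin{theorem} \label{thm:multi}
Let $r \ge 4$, and suppose that there are at least $\ceil{r/3}$ extremal families and that
\[ \Delta^* = (N_0 - 2rN) \lg \frac98 - \frac{rN_2}{3} \lg \OPT(r) - r \lg M \]
is positive. Then the following hold.
\begin{itemize}
	\item[(i)] Every family has at most $2^{-\Delta^*} c^*$ atypical colourings.
	\item[(ii)] Every family with more than $\frac12 \left( 1 + 2^{-\Delta^*} \right) c^*$ colourings is a union of $\ceil{r/3}$ extremal families, or possibly of $\floor{r/3}$ if $r \equiv 1 \pmod 3$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a family $\cF$. Whether a colouring of $\cF$ is typical depends only on its frame. We use the following bound, which is proved immediately afterwards.

\begin{claim} \label{clm:atypical}
Each frame belongs to at most $(8/9)^{N_0 - 2rN} \OPT(r)^{N_0}$ atypical colourings of $\cF$.
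\end{claim}

Summing over the frames and applying~\eqref{ineq:lower}, we see that the number of atypical colourings is at most
\[ M^r (8/9)^{N_0 - 2rN} \OPT(r)^{N_0} = 2^{-\Delta^*} \OPT(r)^{N_0 - rN_2/3} \le 2^{-\Delta^*} c^*, \]
which is~(i).

Now suppose $c(\cF) > \frac12 (1 + 2^{-\Delta^*}) c^*$. This exceeds $2^{-\Delta^*} c^*$, so $\cF$ has a typical colouring. The distinct families $\cM'_1, \hdots, \cM'_s$ in its frame are extremal and cover $\cF$, and $s$ has the required value by Lemma~\ref{lem:opt}(iii). It remains to show that each $\cM'_i$ is contained in $\cF$.

Suppose instead that $G \in \cM'_i \setminus \cF$. The frame of \emph{any} colouring of $\cF$ covers the more than $rN$ members of $\cF \cap \cM'_i$. One of its $r$ entries therefore contains more than $N$ of them, and equals $\cM'_i$ by~\eqref{ineq:overlap}. If the colouring is typical, this entry occurs at least twice, by Lemma~\ref{lem:opt}(iii). We may give $G$ any colour whose entry is $\cM'_i$, so every colouring of $\cF$ extends to $\cF \cup \{G\}$, and every typical one does so in at least two ways. By~(i),
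\[ c(\cF \cup \{G\}) \ge 2c(\cF) - 2^{-\Delta^*} c^* > c^*, \]
which is impossible.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:atypical}]
Fix the frame of an atypical colouring and put $K = rN$. Since $\Delta^* > 0$, we have $K \le N_0$. By~\eqref{ineq:overlap}, each $\cM'_i$ has at most $K$ members in common with the union of the others. We can therefore choose a subfamily $\cS_i \subseteq \cF \cap \cM'_i$ of size $\min(K, \card{\cF \cap \cM'_i})$ that includes every member of $\cF \cap \cM'_i$ lying in another family of the frame. Let $\cS = \bigcup_i \cS_i$.

By this choice $\cS \cap \cM'_i = \cS_i$, so $\sum_{F \in \cS} a(F) = \sum_i m_i \card{\cS_i} \le rK$. Lemma~\ref{lem:opt}(i) now gives
\[ \prod_{F \in \cS} a(F) \le \prod_{F \in \cS} 3^{a(F)/3} \le 3^{rK/3} \le \left( \tfrac98 \OPT(r) \right)^K. \]

Every $F \in \cF \setminus \cS$ lies in exactly one $\cM'_i$, which must be large, and has $a(F) = m_i$. A large family contains at most $N_0 - K$ such members. Let $Q$ be the product of the multiplicities of the large families. As the colouring is atypical, either $(m_1, \hdots, m_s)$ is not optimal, or it is optimal and $Q$ omits one of its entries, each of which is at least $2$. Either way $Q \le \frac89 \OPT(r)$, by Lemma~\ref{lem:opt}, and so
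\[ \prod_{F \in \cF \setminus \cS} a(F) \le Q^{N_0 - K} \le \left( \tfrac89 \OPT(r) \right)^{N_0 - K}. \]
Multiplying the two estimates and using~\eqref{ineq:frame} proves the claim.
\end{proof}

We finish by recovering the theorem of Clemens, Das and Tran in its original form.

\begin{cor}[{\cite[Theorem~3.3]{CDT}}] \label{cor:cdt}
Let $r \ge 4$, and suppose that there are at least $\ceil{r/3}$ extremal families and that
\[ \Delta = (\lg 9 - 3) N_0 - rN - \frac{rN_2}{3} \lg \OPT(r) - r \lg M \ge 2. \]
If $c(\cF) > \frac34 c^*$, then $\cF$ is a union of $\ceil{r/3}$ extremal families, or possibly of $\floor{r/3}$ if $r \equiv 1 \pmod 3$. Moreover, the proportion of its colourings that are atypical is less than $2^{2-\Delta}/3$.
\end{cor}

\begin{proof}
Since $(9/8)^2 < 2$, we have $\Delta^* \ge \Delta \ge 2$. Hence $\frac12 (1 + 2^{-\Delta^*}) \le \frac58 < \frac34$, and Theorem~\ref{thm:multi}(ii) applies. By Theorem~\ref{thm:multi}(i), the proportion of atypical colourings is at most $2^{-\Delta} c^* / c(\cF) < \frac43 \cdot 2^{-\Delta}$.
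\end{proof}

\section{Concluding remarks} \label{sec:conc}

We end with a comment on the strength of the three-colour bound, and one on the uses of the two theorems.

\paragraph{Sharpness for three colours}

Let $\cM$ be extremal, let $\cM'$ be another maximal family, and put $x = \card{\cM \cap \cM'}$. The union $\cM \cup \cM'$ is not $t$-intersecting. Allowing two colours on $\cM$ and the third on $\cM'$ shows that it has at least $2^{N_0 - x} 3^x$ colourings. For intersecting families of $k$-sets with $k \ge 2$ and $n > 2k$, a star and a suitable Hilton--Milner family~\cite{HM67} give $x = N - 1$. In that setting the bound of Theorem~\ref{thm:three} is thus tight up to a factor of $\frac32 M^3$. Any further gain there has to come from the union bound over frames.

\paragraph{Applications}

The hypotheses of Theorems~\ref{thm:three} and~\ref{thm:multi} follow from those verified in~\cite{CDT}, so the two theorems can replace the originals in all the applications given there. For three colours, this identifies the optimal families of permutations, vector spaces and sets in the ranges considered in~\cite{CDT}. For more colours, deciding \emph{which} union of extremal families is best requires further arguments particular to each setting, and we have not revisited these.

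\begin{thebibliography}{99}

\bibitem{ABKS04} N.~Alon, J.~Balogh, P.~Keevash and B.~Sudakov, The number of edge colorings with no monochromatic cliques, \emph{J. London Math. Soc.} \textbf{70} (2004), 273--288.

\bibitem{BDDLS15} J.~Balogh, S.~Das, M.~Delcourt, H.~Liu and M.~Sharifzadeh, Intersecting families of discrete structures are typically trivial, \emph{J. Combin. Theory Ser. A} \textbf{132} (2015), 224--245.

\bibitem{CDT} D.~Clemens, S.~Das and T.~Tran, Colourings without monochromatic disjoint pairs, \emph{European J. Combin.} \textbf{70} (2018), 99--124. Statement numbers refer to arXiv:1612.04510.

\bibitem{E74} P.~Erd\H{o}s, Some new applications of probability methods to combinatorial analysis and graph theory, \emph{Congr. Numer.} \textbf{10} (1974), 39--51.

\bibitem{EKR61} P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{12} (1961), 313--320.

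\bibitem{HJ18} H.~H\`an and A.~Jim\'enez, Maximum number of sum-free colorings in finite abelian groups, \emph{Israel J. Math.} \textbf{226} (2018), 505--534.

\bibitem{HM67} A.~J.~W.~Hilton and E.~C.~Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{18} (1967), 369--384.

\bibitem{HKL12} C.~Hoppen, Y.~Kohayakawa and H.~Lefmann, Hypergraphs with many Kneser colorings, \emph{European J. Combin.} \textbf{33} (2012), 816--843. Extended version: arXiv:1102.5543.

\bibitem{HLO16} C.~Hoppen, H.~Lefmann and K.~Odermann, A coloring problem for intersecting vector spaces, \emph{Discrete Math.} \textbf{339} (2016), 2941--2954.

\bibitem{S78} T.~J.~Schaefer, The complexity of satisfiability problems, in \emph{Proceedings of the Tenth Annual ACM Symposium on Theory of Computing} (1978), 216--226.

\bibitem{Y96} R.~Yuster, The number of edge colorings with no monochromatic triangle, \emph{J. Graph Theory} \textbf{21} (1996), 441--452.

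\end{thebibliography}

\end{document}
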